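\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\parskip\smallskipamount
\numberwithin{equation}{section}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Lemma}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ais}[1]{\langle #1\rangle^{\le 0}}
\newcommand{\coais}[1]{\langle #1\rangle^{\ge 0}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{Tilting Bundles and Filtrations of the Diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the smooth projective varieties that carry a tilting bundle, in any dimension and any characteristic. They are the varieties whose diagonal can be built, by extensions, direct summands and positive shifts, from a box product $G\boxtimes F^\vee$ of vector bundles with $\Ext^q(F,G)=0$ for $q>0$. No exceptional sequence is needed, and nothing is assumed about the self-extensions of $G$ or of $F$. We deduce a descent theorem for tilting bundles. We also prove that a complex $n$-fold is uniruled if it carries a strongly exceptional sequence $\cO,L,\ldots,L^{\lfloor n/2\rfloor}$ with $L$ big and globally generated, provided $n\ge2$.
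\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The first tilting bundles came from resolutions of the diagonal, in the work of Beilinson \cite{Bei} and Kapranov \cite{Kap}. In these examples the bundles in the resolution have no higher extensions among themselves. Hille and Perling \cite{HP} showed that first extension groups can be tolerated if the bundles form an exceptional sequence: they are removed by universal extensions, following Dlab and Ringel \cite{DR}. This gives a tilting bundle on every rational surface. Hille and Perling also raised the problem of classifying the varieties with a tilting bundle.

Recently Bakhtary \cite{Bak} proved that this class is closed under blow ups with centre in the class, using a criterion for completing a tilting bundle across a semiorthogonal decomposition. Lin, Zhang and Zhang \cite{LZZ} found a fourfold in the class that is not stably rational. They conjecture that a full exceptional sequence still forces rational connectedness.

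In this note we remove both hypotheses from the method of Hille and Perling, the ordering of the bundles and the vanishing of $\Ext^q$ for $q\ge2$. What remains is a condition that is necessary as well as sufficient.

Let $X$ be a smooth projective variety over an algebraically closed field $k$, with bounded derived category $\cD^b(X)$. An object $T$ is {\sl silting} if $\Hom(T,T[q])=0$ for $q>0$ and the smallest thick subcategory containing $T$ is $\cD^b(X)$. A {\sl tilting bundle} is a vector bundle that is silting. For an object $G$ we write $\ais G$ for the smallest strictly full subcategory that contains $G$ and is closed under extensions, direct summands and the shift $[1]$. With $[-1]$ in place of $[1]$ we write $\coais G$. Let $\Delta\subset X\times X$ be the diagonal.

\begin{Thm}\label{Tmain}
The variety $X$ has a tilting bundle if and only if there are vector bundles $G$ and $F$ on $X$ with
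\begin{equation}\label{Epair}
\Ext^q(F,G)=0\ \text{ for all } q>0
\qquad\text{and}\qquad
\cO_\Delta\in\ais{G\boxtimes F^\vee}.
\end{equation}
\end{Thm}

The second condition holds, for instance, if $\cO_\Delta$ has a finite left resolution whose terms are filtered by box products $G_i\boxtimes F_i^\vee$; one takes $G=\bigoplus G_i$ and $F=\bigoplus F_i$. Only extensions from one side of the resolution to the other have to vanish. The theorem is a special case of a statement on complexes, which also identifies the resulting object.

\begin{Thm}\label{Tsilting}
Let $G,F\in\cD^b(X)$ satisfy \eqref{Epair}. Then there is a silting object $T$ with
$$\ais T=\ais G\qquad\text{and}\qquad\coais T=\coais F.$$
If $G$ and $F^\vee$ have no cohomology sheaves in positive degree, then $T$ is a tilting bundle.
\end{Thm}

The freedom to take $F\ne G$ is useful because direct images do not commute with duals. It gives the following descent theorem.

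\begin{Thm}\label{Tdescent}
Let $f:Y\to X$ be a morphism of smooth projective varieties such that $\cO_X\to Rf_*\cO_Y$ splits. Let $S$ be a silting object on $Y$. Assume that $Rf_*S$ and $Rf_*(S^\vee)$ have no cohomology sheaves in positive degree, and that
$$H^q\big(X,\,Rf_*S\otimes Rf_*(S^\vee)\big)=0\quad\text{for all }q>0 .$$
Then $X$ has a tilting bundle.
\end{Thm}

Our last result goes in the opposite direction. It says that half of Beilinson's sequence already forces rational curves. Fullness is not assumed.

\begin{Thm}\label{Tuniruled}
Let $X$ be a smooth complex projective variety of dimension $n\ge2$, and let $L$ be a big and globally generated line bundle. If $(\cO,L,\ldots,L^{\lfloor n/2\rfloor})$ is strongly exceptional, then $K_X\cdot L^{n-1}<0$, and $X$ is uniruled.
\end{Thm}

This adds to the evidence in \cite[Appendix B]{LZZ}, which treats cyclic strong sequences and threefolds of small Picard number.

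These results fall short of a geometric classification. We do not decide whether every variety with a tilting bundle is rationally connected, nor whether every smooth projective toric variety has a tilting bundle. Theorem \ref{Tmain} only reduces the second question to a vanishing statement for a suitable filtration of the diagonal.

{\em Outline.}
In Section \ref{Spairs} we describe the two subcategories attached to $G$ and $F$. Section \ref{Sext} contains the main step, a version of universal extensions that acts on both factors of $X\times X$. In Section \ref{Sconstr} we extract the tilting bundle and prove Theorems \ref{Tmain} and \ref{Tsilting}. Section \ref{Sappl} treats descent and exceptional sequences. Section \ref{Scurves} is independent of the others and proves Theorem \ref{Tuniruled}.

\section{Diagonal pairs}\label{Spairs}

Duals and tensor products are derived. The category $\cD^b(X)$ has finite dimensional morphism spaces and split idempotents, so it is a Krull--Schmidt category. For $K\in\cD^b(X\times X)$ we put $\Phi_K(a)=Rp_{1*}(K\otimes p_2^*a)$. This is exact in both $K$ and $a$, and
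$$\Phi_{\cO_\Delta}(a)=a,\qquad \Phi_{G\boxtimes F^\vee}(a)=G\otimes_k\RHom(F,a).$$
In particular there are natural isomorphisms
\begin{equation}\label{Ekuenneth}
\Hom\big(b,\Phi_{G\boxtimes F^\vee}(a)[q]\big)=\bigoplus_{i+j=q}\Hom(b,G[i])\otimes\Hom(F,a[j]).
\end{equation}

{\sc Definition.} A {\sl diagonal pair} is a pair $(G,F)$ of objects of $\cD^b(X)$ satisfying \eqref{Epair}.

We fix a diagonal pair and put $\cU=\ais G$ and $\cV=\coais F$. The first condition in \eqref{Epair} gives
\begin{equation}\label{Eorth}
\Hom(b,a[q])=0\qquad\text{for } b\in\cV,\ a\in\cU,\ q>0 .
\end{equation}

\begin{Lemma}\label{Laisle}
a) If $K\in\ais{G\boxtimes F^\vee}$, then $\Phi_K(\cU)\subseteq\cU$.

b) An object $a$ lies in $\cU$ if and only if $\Hom(F,a[q])=0$ for all $q>0$.

c) An object $b$ lies in $\cV$ if and only if $\Hom(b,G[q])=0$ for all $q>0$.
\end{Lemma}

{\sc Proof.}
Assume that $\Hom(F,a[q])=0$ for $q>0$. By \eqref{Eorth} this holds for every $a\in\cU$. Then $\Phi_{G\boxtimes F^\vee}(a)$ is a finite sum of objects $G[i]$ with $i\ge0$, so it lies in $\cU$. The kernels $K$ with $\Phi_K(a)\in\cU$ are closed under extensions, summands and $[1]$. Hence they include all of $\ais{G\boxtimes F^\vee}$. This proves a), and the choice $K=\cO_\Delta$ proves b). Exchanging the factors of $X\times X$ shows that $(F^\vee,G^\vee)$ is a diagonal pair. Part b) for this pair, applied to $b^\vee$, is c).
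\hfill$\Box$

\begin{Lemma}\label{Lnecessary}
If $S$ is a silting object, then $(S,S)$ is a diagonal pair.
\end{Lemma}

{\sc Proof.}
The object $P=S\boxtimes S^\vee$ generates $\cD^b(X\times X)$ by \cite[Lemma 3.4.1]{BvdB}. It is silting by the K\"unneth formula. For a silting object $P$, the category $\ais P$ consists of all $K$ with $\Hom(P,K[q])=0$ for $q>0$, see \cite[Section 2]{AI}. Since $\RHom(P,\cO_\Delta)=\RHom(S,S)$, it contains $\cO_\Delta$.
\hfill$\Box$

\section{Universal extensions on both factors}\label{Sext}

In \cite{HP} an extension class is removed by enlarging one bundle, and the ordering of the sequence makes the process stop. Here each class is removed on one of the two factors, depending on its degree. The process stops because the diagonal is built in finitely many steps.

{\sc Definition.} Let $u\in\cU$ and $v\in\cV$. A {\sl refinement} of $(u,v)$ consists of a morphism $u'\to u$ with fibre in $\cU$ and a morphism $v\to v'$ with cone in $\cV$. Here the fibre is the cone shifted by $[-1]$.

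For a refinement we have $u'\in\cU$ and $v'\in\cV$. By the octahedral axiom a composition of refinements is a refinement. By \eqref{Eorth} the maps
\begin{equation}\label{Esurj}
\Hom(b,u')\lra\Hom(b,u),\qquad \Hom(v',a)\lra\Hom(v,a)
\end{equation}
are surjective for $b\in\cV$ and $a\in\cU$. We say that the refinement {\sl kills} a morphism $u\to\Phi_K(v)[q]$ if the induced morphism $u'\to\Phi_K(v')[q]$ is zero.

\begin{Lemma}\label{Lkill}
Let $K\in\ais{G\boxtimes F^\vee}$, $u\in\cU$, $v\in\cV$ and $q\ge1$. Then every morphism $\xi:u\to\Phi_K(v)[q]$ is killed by a refinement.
\end{Lemma}

{\sc Proof.}
First let $K=G\boxtimes F^\vee$. By \eqref{Ekuenneth}, $\xi$ is a finite sum of tensors $\alpha\otimes\beta$ with $\alpha:u\to G[i]$, $\beta:F\to v[j]$ and $i+j=q$. A refinement maps such a tensor to a tensor of the same kind, so it suffices to kill one of them. We have $i\ge1$ or $j\ge1$. If $i\ge1$, keep $v$ and define $u'$ by the triangle
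$$G[i-1]\lra u'\lra u\stackrel{\alpha}{\lra}G[i].$$
If $j\ge1$, keep $u$ and define $v'$ by the triangle
$$F[-j]\stackrel{\beta}{\lra}v\lra v'\lra F[1-j].$$
In the first case $G[i-1]\in\cU$, and in the second $F[1-j]\in\cV$. So we obtain a refinement, and it kills $\alpha\otimes\beta$.

Now consider all kernels for which the assertion holds for all $u,v,q$ and $\xi$. They are closed under summands and under $[1]$. Let $K'\to K\to K''\to K'[1]$ be a triangle such that the assertion holds for $K'$ and $K''$. After a refinement, the image of $\xi$ in $\Hom(u,\Phi_{K''}(v)[q])$ is zero. Then $\xi$ comes from a morphism $u\to\Phi_{K'}(v)[q]$, which is killed by a second refinement. So these kernels are also closed under extensions.
\hfill$\Box$

{\sc Definition.} Let $u\in\cU$ and $v\in\cV$. A morphism $w:u\to\Phi_K(v)$ is {\sl universal} for $K$ if the map
$$\Hom(v,a)\otimes\Hom(b,u)\lra\Hom(b,\Phi_K(a)),\qquad \beta\otimes\alpha\longmapsto\Phi_K(\beta)\,w\,\alpha$$
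is surjective for all $b\in\cV$ and $a\in\cU$.

By \eqref{Esurj}, a universal morphism remains universal after a refinement.

\begin{Prop}\label{Puniversal}
Every $K\in\ais{G\boxtimes F^\vee}$ has a universal morphism.
\end{Prop}

{\sc Proof.}
For $K=G\boxtimes F^\vee$ take $u=G$, $v=F$ and $w=\id_G\otimes\id_F$. This is universal because, for $q=0$, only the summand $i=j=0$ of \eqref{Ekuenneth} survives \eqref{Eorth}.

It remains to check that the kernels in $\ais{G\boxtimes F^\vee}$ having a universal morphism are closed under the three operations. For a summand, compose $w$ with the projection. For $K[1]$ take $w=0$, since $\Hom(b,\Phi_K(a)[1])=0$ by Lemma \ref{Laisle} a) and \eqref{Eorth}.

Finally let $K'\to K\to K''\to K'[1]$ be a triangle, with universal morphisms $w':u'\to\Phi_{K'}(v')$ and $w'':u''\to\Phi_{K''}(v'')$. By Lemma \ref{Lkill} we may refine $(u'',v'')$ so that the composition
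$$u''\stackrel{w''}{\lra}\Phi_{K''}(v'')\lra\Phi_{K'}(v'')[1]$$
vanishes. Then $w''$ is still universal, and it lifts to $w_2:u''\to\Phi_K(v'')$. Let $w_1:u'\to\Phi_K(v')$ be the image of $w'$. The exact sequence
$$\Hom(b,\Phi_{K'}(a))\lra\Hom(b,\Phi_K(a))\lra\Hom(b,\Phi_{K''}(a))$$
shows that $w_1\oplus w_2$ is universal for $K$.
\hfill$\Box$

\section{Construction of the tilting bundle}\label{Sconstr}

Let $w:u\to v$ be a universal morphism for $\cO_\Delta$. As for any morphism in a Krull--Schmidt category, there are decompositions
$$u\simeq T\oplus u_0,\qquad v\simeq T\oplus v_0,\qquad w=\id_T\oplus\, w_0,$$
where $w_0$ lies in the radical of the category. We show that the common summand $T$ is the object we want. It lies in $\cU\cap\cV$, so $\Hom(T,T[q])=0$ for $q>0$ by \eqref{Eorth}. The issue is generation.

\begin{Lemma}\label{Lfactor}
Every morphism from an object of $\cV$ to an object of $\cU$ factors through a finite direct sum of copies of $T$.
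\end{Lemma}

{\sc Proof.}
In this proof a product of spaces of morphisms means the span of all compositions. Put $I=\Hom(v,u)$, and let $I_T\subseteq I$ be the subspace of morphisms that factor through a sum of copies of $T$. Regard $w_0$ as a morphism $u\to v$. Universality for $b=v$ and $a=u$ gives
$$I=I\,w\,I\subseteq I_T+I\,(w_0I).$$
The space $I_T$ is stable under composition with $\End(v)$. By induction we get $I\subseteq I_T+I\,(w_0I)^m$ for all $m\ge1$. Now $w_0I$ lies in the radical of the finite dimensional algebra $\End(v)$, so it is nilpotent. Hence $I=I_T$.

For arbitrary $b\in\cV$ and $a\in\cU$ we use universality twice:
$$\Hom(b,a)=\Hom(v,a)\,w\,\Hom(b,u)=\Hom(v,a)\,w\,I\,w\,\Hom(b,u).$$
The claim follows from $I=I_T$.
\hfill$\Box$

\begin{Prop}\label{Pgenerate}
We have $\cU=\ais T$.
\end{Prop}

{\sc Proof.}
Since $T\in\cU$, we have $\ais T\subseteq\cU$. For $a\in\cU$ complete the evaluation map to a triangle
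$$a_1\lra T\otimes\Hom(T,a)\lra a\lra a_1[1].$$
By Lemma \ref{Lfactor} every morphism $F\to a$ lifts to the middle term. Moreover $\Hom(F,T[q])$ and $\Hom(F,a[q])$ vanish for $q>0$. Thus $\Hom(F,a_1[q])=0$ for $q>0$, and $a_1\in\cU$ by Lemma \ref{Laisle} b).

Repeating this step and using the octahedral axiom, we obtain for each $m\ge1$ a triangle
$$c_m\lra a\lra a_m[m]\lra c_m[1]$$
with $c_m\in\ais T$ and $a_m\in\cU$. Since $X$ is smooth and projective, we can choose $m$ with $\Hom(a,G[q])=0$ for all $q\ge m$. Then $\Hom(a,a'[m])=0$ for all $a'\in\cU$. So the second arrow of the triangle is zero, and $a$ is a direct summand of $c_m$.
\hfill$\Box$

{\sc Proof} (of Theorem \ref{Tsilting}).
By Lemma \ref{Laisle} b) every object of $\cD^b(X)$ has a shift in $\cU$. So $T$ generates $\cD^b(X)$ by Proposition \ref{Pgenerate}, and it is silting.

By Lemma \ref{Lnecessary}, $(T,T)$ is a diagonal pair. Apply Lemma \ref{Laisle} c) to $(G,F)$ and to $(T,T)$. It shows that $\coais F$ and $\coais T$ both consist of the objects $b$ with $\Hom(b,a[1])=0$ for all $a\in\cU$. Hence they are equal.

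Now assume that $G$ and $F^\vee$ have no cohomology sheaves in positive degree. This property passes to $T\in\ais G$ and to $T^\vee\in\ais{F^\vee}$. So for each closed point $x$, both $T\otimes k(x)$ and its dual have no cohomology in positive degree. Thus $T\otimes k(x)$ is concentrated in degree zero. A minimal free complex representing $T$ at $x$ therefore has a single term, in degree zero, and $T$ is a vector bundle.
\hfill$\Box$

{\sc Proof} (of Theorem \ref{Tmain}).
The condition is sufficient by Theorem \ref{Tsilting}. It is necessary by Lemma \ref{Lnecessary}.
\hfill$\Box$

{\sc Remark.} The vanishing of $\Ext^1(F,G)$ cannot be dropped. Let $X$ be a curve, and take a left resolution of $\cO_\Delta$ by box products of vector bundles. As $\Ext^q$ between sheaves on $X\times X$ vanishes for $q>2$, the sheaf $\cO_\Delta$ is a summand of a finite part of this resolution. So there are bundles with $\cO_\Delta\in\ais{G\boxtimes F^\vee}$, and $\Ext^q(F,G)=0$ for $q\ge2$. But a curve of positive genus has no tilting bundle, since $\Ext^1(T,T)$ is dual to $\Hom(T,T\otimes\omega_X)\neq0$.

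\section{Descent and exceptional sequences}\label{Sappl}

{\sc Proof} (of Theorem \ref{Tdescent}).
Put $G=Rf_*S$ and $F=(Rf_*(S^\vee))^\vee$. The assumed vanishing says that $\Ext^q(F,G)=0$ for $q>0$. By Lemma \ref{Lnecessary} the structure sheaf of the diagonal of $Y$ lies in $\ais{S\boxtimes S^\vee}$. We apply $R(f\times f)_*$ and the K\"unneth formula, and find
$$\Delta_*Rf_*\cO_Y\in\ais{G\boxtimes F^\vee}.$$
The left hand side has $\cO_\Delta$ as a direct summand. So $(G,F)$ is a diagonal pair, and Theorem \ref{Tsilting} gives a tilting bundle.
\hfill$\Box$

Next we explain how the construction of Hille and Perling fits in. Let $(E_1,\ldots,E_t)$ be a full exceptional sequence. Its dual objects $F_i$ are determined by $\RHom(F_i,E_i)=k$ and $\RHom(F_i,E_j)=0$ for $j\ne i$.

\begin{Cor}\label{Cexc}
If no $E_i$ and no $F_i^\vee$ has a cohomology sheaf in positive degree, then $X$ has a tilting bundle.
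\end{Cor}

{\sc Proof.}
By \cite{Kuz}, the projection functors of a semiorthogonal decomposition have kernels that are the factors of a finite filtration of $\cO_\Delta$. Here these kernels are $E_i\boxtimes F_i^\vee$. So $(\bigoplus E_i,\bigoplus F_i)$ is a diagonal pair, and Theorem \ref{Tsilting} applies.
\hfill$\Box$

Suppose that the $E_i$ are vector bundles with $\Ext^q(E_i,E_j)=0$ for $q\ge2$. The object $F_i$ arises from $E_i$ by right mutations through $E_{i+1},\ldots,E_t$. Each mutation replaces an object $b$ by the fibre of $b\to\RHom(b,E_j)^*\otimes E_j$. If $b\in\coais{\bigoplus E_l}$, then $\RHom(b,E_j)$ lies in degrees $\le1$, so the fibre again lies in $\coais{\bigoplus E_l}$. Hence Corollary \ref{Cexc} applies, and we recover the existence theorem of \cite{HP}.

We claim no novelty for this ordered case, which is close to \cite{BB} and to \cite[Theorem 3.1]{Bak}. Those results proceed by induction along a semiorthogonal decomposition. Theorem \ref{Tsilting} does not use one.

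\section{Exceptional sequences and rational curves}\label{Scurves}

In this section $k=\mathbb C$ and $n=\dim X\ge2$. We prove a statement for several line bundles. Given $M_1,\ldots,M_{n-1}$ and a set $I$ of indices, we put $M_I=\bigotimes_{i\in I}M_i$.

\begin{Prop}\label{Pcube}
Let $M_1,\ldots,M_{n-1}$ be globally generated line bundles such that the curve class $\gamma=c_1(M_1)\cdots c_1(M_{n-1})$ is numerically non-zero. Let $A\sqcup B$ be a partition of $\{1,\ldots,n-1\}$ with
$$\Ext^q(M_I,M_J)=0=\Ext^q(M_J,M_I)\qquad\text{for } q>0,\ I\subseteq A,\ J\subseteq B.$$
Then $K_X\cdot\gamma\le-2$, and $X$ is uniruled.
\end{Prop}

{\sc Proof.}
By Bertini's theorem, general members of the linear systems $|M_i|$ meet transversally in a smooth curve $C$ of class $\gamma$. It is non-empty, but may be disconnected. Tensor the Koszul resolution of $\cO_C$ with $M_B$. The resulting terms are sums of line bundles $M_J\otimes M_I^{-1}$ with $I\subseteq A$ and $J\subseteq B$. They have no higher cohomology, so $H^1(C,M_B)=0$. In the same way $H^1(C,M_A)=0$.

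By adjunction $\omega_C=(\omega_X\otimes M_A\otimes M_B)|_C$. Together with Riemann--Roch this gives
$$-K_X\cdot\gamma=\deg M_A|_C+\deg M_B|_C+2\chi(\cO_C)=h^0(C,M_A)+h^0(C,M_B).$$
Both terms on the right are positive, since $M_A$ and $M_B$ are globally generated.

The class $\gamma$ is a product of nef classes, so it has non-negative degree on every pseudo-effective divisor. Hence $K_X$ is not pseudo-effective. By \cite{BDPP}, a smooth complex projective variety with this property is uniruled.
\hfill$\Box$

{\sc Proof} (of Theorem \ref{Tuniruled}).
Take $M_i=L$ for all $i$, and choose a partition in which $A$ and $B$ both have at most $\lfloor n/2\rfloor$ elements. The class $\gamma$ is non-zero because $L^n>0$. All the bundles $M_I$ and $M_J$ belong to the given strongly exceptional sequence, so Proposition \ref{Pcube} applies.
\hfill$\Box$

{\sc Remark.} Without fullness the conclusion cannot be improved to rational connectedness. Let $Y$ be a surface of general type with $p_g=q=0$, and let $H$ be a very ample line bundle whose positive powers have no higher cohomology. For $n\ge3$ put $X=Y\times\mathbb P^{n-2}$ and $L=H\boxtimes\cO(1)$. By the K\"unneth formula $(\cO,L,\ldots,L^{n-2})$ is strongly exceptional. But $X$ dominates $Y$, so it is not rationally connected.

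\end{document}
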